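\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ER}{Erd\H{o}s--R\'enyi\ }
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Optimal recovery of correlated \ER graphs\\ and the atoms of the load distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two correlated \ER graphs with parent density $p=n^{-\alpha+o(1)}$ and subsampling probability $s$, where $nps^2=\lambda>1$. Du bounded the largest recoverable fraction of the hidden matching between $\mu_\lambda((\alpha^{-1},\infty))$ and $\mu_\lambda([\alpha^{-1},\infty))$, where $\mu_\lambda$ is the limiting load distribution. He conjectured that, from $1$ up to but excluding the top of its support, the atoms of $\mu_\lambda$ are exactly the rationals. We prove this conjecture, so his bounds match for every irrational $\alpha$ off the partial recovery threshold. We also show that at an atom the answer is governed by $np^{1/\alpha}$. The lower bound is the truth if this quantity tends to infinity, and the upper bound is the truth if it tends to zero. If it is of constant order and the atom is not the top one, neither bound is attained. For $s=1$ we compute the intermediate value.
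\end{abstract}

\section{Introduction and main results}

Graph matching asks for the vertex correspondence between two noisy, unlabeled copies of a network. Its standard probabilistic model is the correlated \ER pair of \cite{PG11}. Draw $G_0\sim\mathbf G(n,p)$, and form $G_1$ and $G_2^*$ independently by retaining each edge of $G_0$ with probability $s$. Let $G_2$ be the image of $G_2^*$ under a uniform permutation $\pi^*\in\operatorname S_n$. An estimator $\widehat\pi=\widehat\pi(G_1,G_2)\in\operatorname S_n$ is scored by its overlap $\ov(\widehat\pi,\pi^*)=\#\{i:\widehat\pi(i)=\pi^*(i)\}$.

Throughout, $\alpha\in(0,1]$ and $\lambda>1$ are fixed, $p=n^{-\alpha+o(1)}$ and $nps^2=\lambda$. We put
\[
t=\alpha^{-1},\qquad \kappa_n=np^{t},\qquad \OPT_n=\frac1n\max_{\widehat\pi}\E\ov(\widehat\pi,\pi^*).
\]
We say that \emph{the optimal recovery fraction is $\gamma$} if two things hold for each $\varepsilon>0$: some estimator has overlap at least $(\gamma-\varepsilon)n$ with probability $1-o(1)$, and every estimator has overlap at most $(\gamma+\varepsilon)n$ with probability $1-o(1)$. In that case $\OPT_n\to\gamma$.

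Let $\mu_\lambda$ be the limiting load distribution of $\mathbf G(n,\lambda/n)$ (see Proposition~\ref{prop-AS}). Write $F(x)=\mu_\lambda((x,\infty))$, and let $\varrho=\varrho(\lambda)>1$ be the maximum of the support of $\mu_\lambda$. Du \cite{Du25} proved that a fraction $F(t)-o(1)$ can be recovered and that one cannot do better than $F(t-)+o(1)$. His theorem does not locate the jumps of $F$, nor say what happens at a jump. Our main theorem addresses both points.

In its statement, $\beta>0$ solves $\beta=1-e^{-\lambda\beta}$, and $\lambda_*=\lambda(1-\beta)$. For a rooted tree $R$, $\operatorname{orb}(R)$ is the number of vertex orbits under root-preserving automorphisms.

\begin{theorem}\label{thm-main}
Under the above assumptions, the following hold.
\begin{itemize}
\item[(i)] If $t<\varrho$ is irrational, or if $t>\varrho$, the optimal recovery fraction is $F(t)$.
\item[(ii)] For every $t\ge1$, the optimal recovery fraction is $F(t)$ if $\kappa_n\to\infty$, and it is $F(t-)$ if $\kappa_n\to0$.
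\item[(iii)] If $t<\varrho$ is rational and $\kappa_n$ stays in a compact subset of $(0,\infty)$, then
\[
F(t)<\liminf_{n\to\infty}\OPT_n\le\limsup_{n\to\infty}\OPT_n<F(t-).
\]
\item[(iv)] If $s=1$, then $\OPT_n\to\beta(1-\lambda_*)\,\E[\operatorname{orb}(R)]$, where $R$ is a Galton--Watson tree with $\Poi(\lambda_*)$ offspring.
\end{itemize}
\end{theorem}

It is suggested in \cite{Du25} that for rational $t<\varrho$ the answer lies strictly between the two bounds. By (ii) and (iii), this is so in the \emph{critical window} $\kappa_n\asymp1$ and fails outside it. The case $t>\varrho$ of (i) is due to \cite{DD23b}. The rest of (i) comes from the next theorem, which proves the conjecture in \cite[Section 1]{Du25} and gives a recipe for $F$. We write $[y]_0^1$ for the point of $[0,1]$ nearest to $y$.

\begin{theorem}\label{thm-atoms}
Let $\lambda>1$ and $1\le t<\varrho(\lambda)$. Let $Q$ be the stochastically largest law on $[0,1]$ solving
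\begin{equation}\label{eq-RDE}
\xi\stackrel{d}{=}[1-t+S]_0^1,\qquad S=\xi_1+\dots+\xi_D,
\end{equation}
where $\xi,\xi_1,\xi_2,\ldots\sim Q$ and $D\sim\Poi(\lambda)$ are independent. (It is the limit of the iteration started from $\xi\equiv1$.) Then
\[
F(t)=\Pb[S>t],\qquad F(t-)=\Pb[S\ge t],
\]
and $t$ is an atom of $\mu_\lambda$ if and only if $t$ is rational.
\end{theorem}

For example, if $\alpha=1$ and $np\to\infty$, the optimal fraction is $\Pb[\Poi(\lambda\beta)\ge2]=\beta(1-\lambda_*)$, the size of the $2$-core. If $\alpha=1/2$ and $\varrho>2$, let $w$ be the largest root of $w=\lambda\Pb[\Poi(w)\ge2]$. The optimal fraction is then $\Pb[\Poi(w)\ge3]$ for $p\gg n^{-1/2}$, and $\Pb[\Poi(w)\ge2]$ for $p\ll n^{-1/2}$.

Item (ii) follows from a sharpening of \cite[Theorem 1.1]{Du25}, in which the fixed margin $\varepsilon$ shrinks to any $\delta_n\gg1/\log n$.

\begin{theorem}\label{thm-sharp}
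Let $t_n=\log n/\log(1/p)$, and let $\delta_n\log n\to\infty$. For each $\varepsilon>0$:
\begin{itemize}
\item[(i)] a sample $\pi$ from the posterior has $\ov(\pi,\pi^*)\ge(F(t_n+\delta_n)-\varepsilon)n$ with probability $1-o(1)$;
\item[(ii)] every estimator has $\ov(\widehat\pi,\pi^*)\le(F(t_n-\delta_n)+\varepsilon)n$ with probability $1-o(1)$.
\end{itemize}
\end{theorem}

Together these results determine the optimal recovery fraction for all $\alpha$ and $\lambda$ whenever $|\log\kappa_n|\to\infty$. We do not obtain its value inside the critical window when $s<1$ and $t$ is either a rational below $\varrho$ or equal to $\varrho$. In those cases even the existence of a limit remains open.

\subsection{Related works}

\noindent\textbf{Correlated \ER graphs}. Wu, Xu and Yu \cite{WXY22,WXY23} found the recovery and detection thresholds, up to constant factors in our regime. Ding and Du \cite{DD23a,DD23b} obtained the sharp constants through the densest subgraph problem. For $np=O(1)$, an upper bound on the recoverable fraction was given in \cite{GLM21}.

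The closest work to ours is \cite{Du25}. Vassaux \cite{Vas26} recently extended its load criterion to inhomogeneous models. He also leaves the vertices of critical load undecided, and suggests that at constant average degree some but not all of them can be aligned. Theorem~\ref{thm-main}-(iii) confirms this for \ER graphs. Symmetries of the sparse $2$-core, which are relevant when $s=1$, are described in \cite{VZ24}.

\medskip
\noindent\textbf{Balanced loads}. Balanced loads and equation \eqref{eq-RDE} are due to Hajek \cite{Haj90}. Anantharam and Salez \cite{AS16} constructed $\mu_\lambda$ and described it by a maximum over all solutions of \eqref{eq-RDE}. For integer $t$, the solutions on $\{0,1\}$ form the one-dimensional problem that appears in the study of orientability \cite{CSW07,FR07}. Theorem~\ref{thm-atoms} identifies the maximizing solution for every real $t\in[1,\varrho)$.

\subsection{Intuitions and proof overview}

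Let $\cH$ be the intersection of $G_1$ and $G_2$ under the true matching. A heuristic in \cite[Section 1.2]{Du25} predicts that a posterior sample agrees with $\pi^*$ on a set $U$ that nearly maximizes $|\cE(U)|-t|U|$, where $\cE(U)$ is the edge set of $\cH$ inside $U$. The proofs there take a different route. We prove the prediction directly, with $t_n$ in place of $t$ and error $O(n/\log n)$. This gives both halves of Theorem~\ref{thm-sharp} at once. The orbit calculation and the separate treatment of orbits contained in $\cH$ come from \cite{WXY23,DD23a}.

To use this precision we need the loads to converge at a matching rate. We get the rate by running the extragradient method \cite{Kor76,Nem04} as a local algorithm. Iterative local algorithms for the same linear program were studied in \cite{SV20}.

An irrational atom below $\varrho$ would be a first-order transition between two nonzero solutions of \eqref{eq-RDE}. To exclude it, we tilt the equation exponentially so that $\lambda$ disappears. A stable solution then lies on an explicit curve of solutions, and $\lambda$ increases strictly along this curve. A sliding argument, in the spirit of \cite{BN91}, shows that any solution lying above a point of the curve is the largest solution.

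In the critical window, a finite tree of load exactly $t$ has a bounded but nonzero number of spurious competitors on average. This yields both strict inequalities in Theorem~\ref{thm-main}-(iii).

Section~\ref{sec-prelim} collects preliminaries. Sections~\ref{sec-sharp} and~\ref{sec-atoms} prove Theorems~\ref{thm-sharp} and~\ref{thm-atoms}, and Section~\ref{sec-window} treats the critical window. The rate of convergence is proved in the appendix. No result of \cite{Du25} is used in the proofs.

\subsection{Notations}

The letters $c,C$ denote positive constants independent of $n$, and ``whp'' means with probability $1-o(1)$.
\begin{itemize}
\item \emph{Intersection graphs}. For $\pi\in\operatorname S_n$, let $\cH_\pi=G_1\cap\pi^{-1}(G_2)$. We write $\cH=([n],\cE)$ for $\cH_{\pi^*}$, which has law $\mathbf G(n,\lambda/n)$.
\item \emph{Likelihood ratios}. Let $\mathcal Q$ be the law of two independent $\mathbf G(n,ps)$ graphs. Let $L_\pi$ be the density, with respect to $\mathcal Q$, of $(G_1,G_2)$ given $\pi^*=\pi$. The posterior is proportional to $L_\pi$. For fixed $(G_1,G_2)$, $L_\pi$ depends only on the number of edges of $\cH_\pi$.
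\item \emph{The agreement set}. For a posterior sample $\pi$, put $A=\{i:\pi(i)=\pi^*(i)\}$. Given $(G_1,G_2)$, the permutations $\pi$ and $\pi^*$ are independent and identically distributed.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Balanced load}

An \emph{allocation} on a finite graph splits one unit of mass per edge between its two endpoints. The \emph{load} of a vertex is the total mass it receives. An allocation is \emph{balanced} if each edge whose endpoints have different loads gives all its mass to the endpoint of smaller load. Balanced allocations exist, and they all induce the same load function $\ell$ \cite{Haj90}.

For a graph $H$ with edge set $\cE$ and for $x>0$, put
\[
g_x(U)=|\cE(U)|-x|U|,\qquad \Phi_x(H)=\max_Ug_x(U).
\]

\begin{lemma}\label{lem-load}
We have $\Phi_x(H)=\sum_v(\ell(v)-x)^+$, and for every vertex set $U$,
\[
\Phi_x(H)-g_x(U)\ge\sum_{v\notin U}(\ell(v)-x)^++\sum_{v\in U}(x-\ell(v))^+.
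\]
\end{lemma}

\begin{proof}
We always have $|\cE(U)|\le\sum_{v\in U}\ell(v)$. Equality holds for $U=\{\ell>x\}$, which receives no mass from edges leaving it. Both claims follow.
\end{proof}

\subsection{The limiting load distribution}

The following is the Poisson case of \cite[Theorems 1 and 2]{AS16}.

\begin{proposition}\label{prop-AS}
If $\lambda_n\to\lambda$, the empirical distribution of $\ell$ on $\mathbf G(n,\lambda_n/n)$ converges weakly, in probability, to a deterministic law $\mu_\lambda$. The function $\Psi(x)=\int(y-x)^+\mu_\lambda(\mathrm dy)$ satisfies, for every $t>0$,
\begin{equation}\label{eq-AS}
\Psi(t)=\max_Q\Big\{\frac\lambda2\Pb[\xi_1+\xi_2>1]-t\,\Pb[S>t]\Big\},
\end{equation}
where $Q$ ranges over the solutions of \eqref{eq-RDE}.
\end{proposition}

The right and left derivatives of $\Psi$ at $x$ are $-F(x)$ and $-F(x-)$. Since loads are bounded by degrees, $\E\Phi_x(\cH)/n\to\Psi(x)$. The appendix proves a quantitative version.

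\begin{lemma}\label{lem-rate}
There is $C=C(\lambda)$ such that $\E|\Phi_x(\cH)/n-\Psi(x)|\le C/\log n$ for all $x>0$ and all large $n$.
\end{lemma}

\subsection{The orbit decomposition}

In this subsection we condition on $\pi^*=\id$. For a pair $e$ of vertices, let $X_e$ and $Y_e$ indicate $e\in G_1$ and $e\in G_2$. Then $L_\pi=\prod_e\mathsf L(X_e,Y_{\pi(e)})$, where
\[
\mathsf L(x,y)=1+s_0\chi(x)\chi(y),\qquad \chi(x)=\frac{x-ps}{\sqrt{ps(1-ps)}},\qquad s_0=\frac{s(1-p)}{1-ps}\le s.
\]
Note that $\mathsf L(1,1)=1/p$.

A permutation $\pi$ acts on pairs. For an orbit $O$ of this action, put $L_O=\prod_{e\in O}\mathsf L(X_e,Y_{\pi(e)})$, and call $O$ \emph{full} if $O\subset\cE$. Different orbits involve independent variables. The next computation is from \cite{WXY23}.

\begin{lemma}\label{lem-orbit}
If $|O|=k$, then $\E[L_O;O\text{ is full}]=s^{2k}\le1$ and $\E[L_O;O\text{ is not full}]\le1$.
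\end{lemma}

\begin{proof}
The first expectation equals $(ps^2)^kp^{-k}$. Next,
\[
\E L_O=\E_{\mathcal Q}\prod_{e\in O}\mathsf L(X_e,Y_e)\mathsf L(X_e,Y_{\pi(e)}).
\]
The $2k$ factors link $2k$ independent variables in a cycle. On expanding the product, only two terms have nonzero mean, so $\E L_O=1+s_0^{2k}\le1+s^{2k}$.
\end{proof}

An orbit is \emph{special} if it consists of the antipodal pairs of an even cycle of $\pi$. There are at most $n/2$ special orbits. The length of any other orbit is the least common multiple of the cycle lengths of its endpoints. We call an orbit \emph{regular} if it is not special and has length at least $2$. The remaining orbits are the pairs of fixed points.

Let $c(\pi)$ be the number of cycles of $\pi$ of length at least $2$. Let $d(\pi)$ be $n$ minus the total number of cycles. We use two counting bounds:
\begin{equation}\label{eq-count}
\#\{\pi:d(\pi)=d\}\le2^nn^d,\qquad \binom{n^2}{m}\le n^m\Big(\frac{en}{m}\Big)^m\le e^nn^m.
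\end{equation}
The first holds because its left side is the $d$-th elementary symmetric polynomial in $1,\dots,n-1$.

\begin{lemma}\label{lem-full}
There is $C_1$ such that, with $D_n=C_1n/\log n$, the following event $\mathcal G$ holds whp: every $\pi\in\operatorname S_n$ has at most $c(\pi)+D_n$ full regular orbits.
\end{lemma}

\begin{proof}
We first show that whp, for every $\sigma\in\operatorname S_n$ and every family of $m$ full orbits of $\sigma$ with $J$ pairs in total,
\begin{equation}\label{eq-witness}
J-m\le d(\sigma)+D_n.
\end{equation}
Whp $|\cE|\le\lambda n$, so we may assume $J\le\lambda n$. Fix values $(d,m,J)$ violating \eqref{eq-witness}. By \eqref{eq-count}, the expected number of examples is at most
\[
2^nn^d\cdot e^nn^m\cdot(\lambda/n)^J\le(2e\lambda^\lambda)^ne^{-C_1n}.
\]
There are $O(n^3)$ triples, so a large $C_1$ works.

Now let $\pi$ have $c_j$ cycles of length $j$ and $m_j$ full regular orbits of length $j$. Let $\sigma_k$ agree with $\pi$ on its cycles of length at most $k$ and be the identity elsewhere. Regular orbits of $\pi$ of length at most $k$ are also orbits of $\sigma_k$. So \eqref{eq-witness} gives $\sum_{j=2}^k(j-1)(m_j-c_j)\le D_n$ for every $k\ge2$. Multiply by $1/(k(k-1))$ and sum over $k\ge2$. Since $\sum_{k\ge j}1/(k(k-1))=1/(j-1)$, we obtain $\sum_{j\ge2}(m_j-c_j)\le D_n$.
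\end{proof}

\section{Proof of the recovery bounds}\label{sec-sharp}

Both parts of Theorem~\ref{thm-sharp} follow from one estimate on the agreement set $A$. In this section $\ell$, $g_x$ and $\Phi_x$ refer to $\cH$.

\begin{proposition}\label{prop-agree}
There is $C$ such that whp $g_{t_n}(A)\ge\Phi_{t_n}-Cn/\log n$.
\end{proposition}

\subsection{The positive and negative results}

\begin{proof}[Proof of Theorem~\ref{thm-sharp} assuming Proposition~\ref{prop-agree}]
We may assume $\delta_n\le1/2$, and we put $\delta=\delta_n/2$. Proposition~\ref{prop-agree} and Lemma~\ref{lem-load} give
\begin{equation}\label{eq-agree}
\E\#\{i\notin A:\ell(i)\ge t_n+\delta\}+\E\#\{i\in A:\ell(i)\le t_n-\delta\}=o(n).
\end{equation}
By Lemmas~\ref{lem-load} and~\ref{lem-rate}, whp
\begin{align*}
\#\{\ell\ge t_n+\delta\}&\ge\delta^{-1}(\Phi_{t_n+\delta}-\Phi_{t_n+2\delta})\ge(F(t_n+\delta_n)-\varepsilon/2)n,\\
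\#\{\ell>t_n-\delta\}&\le\delta^{-1}(\Phi_{t_n-2\delta}-\Phi_{t_n-\delta})\le(F(t_n-\delta_n)+\varepsilon/2)n.
\end{align*}
The first line and \eqref{eq-agree} prove (i).

For (ii), let $r_{ij}=\Pb[\pi^*(i)=j,\ \ell(i)\le t_n-\delta\mid G_1,G_2]$. A posterior sample maps $i$ to $j$ with conditional probability at least $r_{ij}$. Hence \eqref{eq-agree} gives $\E\sum_{i,j}r_{ij}^2=o(n)$. By Cauchy--Schwarz, every estimator satisfies
\begin{equation}\label{eq-light}
\E\#\{i:\widehat\pi(i)=\pi^*(i),\ \ell(i)\le t_n-\delta\}=\E\sum_ir_{i\widehat\pi(i)}\le\Big(n\,\E\sum_{i,j}r_{ij}^2\Big)^{1/2}=o(n).
\end{equation}
Together with the bound on $\#\{\ell>t_n-\delta\}$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}-(i),(ii) assuming Theorems~\ref{thm-atoms} and~\ref{thm-sharp}]
We have $t_n\to t$. In case (i), $F$ is continuous at $t$, and we take $\delta_n=(\log n)^{-1/2}$. In case (ii), use the identity
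\[
(t_n-t)\log(1/p)=\log\kappa_n
\]
and take $\delta_n=|t_n-t|/2$. Both points $t_n\pm\delta_n$ then tend to $t$, from above if $\kappa_n\to\infty$ and from below if $\kappa_n\to0$. The posterior sample can be made a deterministic estimator by fixing its internal randomness.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-agree}}

By relabeling $G_2$, we may condition on $\pi^*=\id$. Then $A$ is the fixed point set of the sample. Let $Z=\sum_\pi L_\pi$, and let $Z_U$ be the sum of $L_\pi$ over those $\pi$ whose fixed point set is exactly $U$. Since $p^{t_n}=1/n$, we have $n^{-|U|}p^{-|\cE(U)|}=p^{-g_{t_n}(U)}$.

\medskip
\noindent\emph{Lower bound on $Z$}. Let $\bar L_U$ be the average of $L_\pi$ over the $(n-|U|)!$ permutations that fix $U$ pointwise. It is the density of $(G_1,G_2)$ when $\pi^*$ is uniform on this subgroup. The variable $p^{-|\cE(U)|}/\bar L_U$ is unchanged when $G_2$ is relabeled by an element of the subgroup. So we may compute its mean under that mixture:
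\[
\E\big[p^{-|\cE(U)|}/\bar L_U\big]\le\E_{\mathcal Q}\big[p^{-|E(G_1\cap G_2)|}\big]\le(1+ps^2)^{\binom n2}\le e^{\lambda n/2}.
\]
By Markov's inequality and a union bound, whp $\bar L_U\ge e^{-(\lambda+1)n}p^{-|\cE(U)|}$ for all $U$. Since $k!\ge e^{-n}n^k$, it follows that whp
\begin{equation}\label{eq-Zlower}
Z\ge\max_U\,(n-|U|)!\,\bar L_U\ge e^{-Cn}n^np^{-\Phi_{t_n}}.
\end{equation}

\noindent\emph{Upper bound on $Z_U$}. Let $\pi$ have fixed point set $U$, and let $\mathcal J$ be a family of its regular orbits. We apply Lemma~\ref{lem-orbit} orbit by orbit to
\[
\E\big[p^{|\cE(U)|}L_\pi;\ \text{the full regular orbits are exactly }\mathcal J\big].
\]
A pair inside $U$ contributes a factor at most $1+ps^2$, a special orbit at most $2$, and a regular orbit at most $1$. The expectation is therefore at most $e^{Cn}$.

On $\mathcal G$, only families with $|\mathcal J|\le c(\pi)+D_n$ occur. By \eqref{eq-count} there are at most $e^{Cn}n^{c(\pi)}$ of them. Also $d(\pi)=n-|U|-c(\pi)$. Another use of \eqref{eq-count} gives
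\[
\E\big[p^{|\cE(U)|}Z_U\one_{\mathcal G}\big]\le e^{Cn}\sum_{j=0}^{n}2^nn^{n-|U|-j}\,n^{j}\le e^{C'n}n^{n-|U|}.
\]
By Markov's inequality, a union bound and Lemma~\ref{lem-full}, whp $Z_U\le e^{Cn}n^np^{-g_{t_n}(U)}$ for all $U$.

Combining this with \eqref{eq-Zlower}, whp the posterior probability of $\{A=U\}$ is at most $e^{Cn}p^{\Phi_{t_n}-g_{t_n}(U)}$ for all $U$. There are $2^n$ sets $U$, and $\log(1/p)\sim\alpha\log n$. The proposition follows. \qed

\section{Atoms of the limiting load distribution}\label{sec-atoms}

In this section $t$ and $\lambda$ are free parameters.

\subsection{Reduction to a uniqueness statement}

A \emph{profile} is a function $u(x)=\nu([x,1])$ on $(0,1]$, where $\nu$ is a finite measure on $(0,1]$. Let $S_u$ be the sum of the points of a Poisson process with intensity $\nu$. Its law is $e^{-|\nu|}e^{*\nu}$, where $|\nu|$ is the total mass and $e^{*\nu}=\sum_k\nu^{*k}/k!$. Define
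\[
\cT_{\lambda,t}u(x)=\lambda\Pb[S_u\ge t-1+x],\qquad
\cB_{\lambda,t}(u)=\E(S_u-t)^+-\frac1{2\lambda}\int_0^1u(x)u(1-x)\dd x.
\]
We drop subscripts that are fixed. The map $\cT$ sends profiles to profiles bounded by $\lambda$. It is increasing in $u$ and $\lambda$ and decreasing in $t$. We call $u$ a \emph{solution} if $\cT u=u$. Solutions correspond to solutions $Q$ of \eqref{eq-RDE} through $\nu=\lambda Q|_{(0,1]}$.

For a solution, $\cB(u)$ equals the expression in \eqref{eq-AS}. Indeed, the Mecke formula and \eqref{eq-RDE} give
\[
\E[S;S>t]=\lambda\E[\xi_1;\xi_1+\xi_2>1]=\frac\lambda2\E[\xi_1+\xi_2;\xi_1+\xi_2>1],
\]
while the second term of $\cB$ is $\frac\lambda2\E(\xi_1+\xi_2-1)^+$. Hence
\begin{equation}\label{eq-Psi}
\Psi(t)=\max\{\cB_{\lambda,t}(u):\cT_{\lambda,t}u=u\}.
\end{equation}

We need two regularity facts. First, suppose that uniformly bounded profiles $u_k$ converge to $u$ almost everywhere and that $t_k\to t$. Then $S_{u_k}\to S_u$ in law, with bounded second moments. So $\cT_{\lambda,t_k}u_k\to\cT_{\lambda,t}u$ almost everywhere, and $\cB_{\lambda,t_k}(u_k)\to\cB_{\lambda,t}(u)$. Profiles are left-continuous, so equalities and inequalities between them that hold almost everywhere hold everywhere.

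Second, $\nu\mapsto e^{-|\nu|}e^{*\nu}$ is smooth in the total variation norm. Its derivative in the direction $\eta$ is convolution with $\eta-\eta((0,1])\delta_0$. Write $h(x)=\eta([x,1])$, and extend functions on $(0,1]$ by zero. The derivatives of $\cT$ and $\cB$ at $u$ in this direction are
\begin{equation}\label{eq-deriv}
K_uh(x)=\lambda\E\,h(x+t-1-S_u)\qquad\text{and}\qquad\frac1\lambda\int_0^1h(x)\,(\cT u-u)(1-x)\dd x.
\end{equation}

\begin{lemma}\label{lem-flow}
If $\cT u\le u$ or $\cT u\ge u$, then $\cT^ku$ converges monotonically, almost everywhere, to a solution $v$ with $\cB(v)\ge\cB(u)$.
\end{lemma}

\begin{proof}
Suppose $\cT u\le u$, and put $u_\sigma=u+\sigma(\cT u-u)$ for $\sigma\in[0,1]$. Then $\cT u_\sigma\le\cT u\le u_\sigma$. By \eqref{eq-deriv}, the derivative of $\cB(u_\sigma)$ is an integral of a product of two nonpositive functions. So $\cB(\cT u)\ge\cB(u)$. Iterate and pass to the limit. The other case is the same with the signs reversed.
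\end{proof}

In particular, iterating from $u\equiv\lambda$ produces the largest solution. The key step is the following.

\begin{proposition}\label{prop-unique}
Let $t\ge1$ and $\lambda_0>0$. If $u$ is a solution at $(\lambda_0,t)$ with $\cB_{\lambda_0,t}(u)>0$, then $u$ is the largest solution. Moreover, its measure is carried by $\{j-kt:j,k\in\mathbb Z,\ k\ge0\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-atoms} assuming Proposition~\ref{prop-unique}]
For each $r>0$, choose a maximizer $u_r$ in \eqref{eq-Psi} at $(\lambda,r)$, and put $S_r=S_{u_r}$. For any $r'>0$, the profile $\cT_{\lambda,r'}u_r$ lies either above or below $u_r$. So Lemma~\ref{lem-flow} gives $\Psi(r')\ge\cB_{\lambda,r'}(u_r)$, that is,
\[
\Psi(r')-\Psi(r)\ge\E(S_r-r')^+-\E(S_r-r)^+.
\]
Letting $r'\to r$ from either side, we get
\begin{equation}\label{eq-envelope}
F(r)\le\Pb[S_r>r],\qquad F(r-)\ge\Pb[S_r\ge r].
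\end{equation}

Let $1\le t<\varrho$, so that $\Psi(t)>0$. By Proposition~\ref{prop-unique}, the largest solution is the only maximizer at $t$. Every subsequential limit of $u_r$ as $r\to t$ is a maximizer at $t$. By Helly's theorem, $S_r-r$ therefore converges in law to $S_t-t$. The portmanteau theorem and \eqref{eq-envelope} give
\[
F(t)=\lim_{r\downarrow t}F(r-)\ge\Pb[S_t>t],\qquad F(t-)=\lim_{r\uparrow t}F(r)\le\Pb[S_t\ge t].
\]
With \eqref{eq-envelope} at $r=t$, this proves the two formulas. Hence $\mu_\lambda(\{t\})=\Pb[S_t=t]$.

Almost surely $S_t=j-kt$ for some integers $j$ and $k\ge0$. So $\Pb[S_t=t]=0$ when $t$ is irrational.

Now let $t=a/b$ in lowest terms. Put $x_0=0$, $x_b=1$ and
\begin{equation}\label{eq-xk}
x_k=\lceil k(t-1)\rceil-k(t-1)\in(0,1)\quad(0<k<b),\qquad n_k=t-1+x_k-x_{k-1}\quad(1\le k\le b).
\end{equation}
Each $n_k$ is an integer greater than $-1$. The measure $\nu$ of $u_t$ is nonzero, so $S_t$ is unbounded and $\nu(\{1\})=\lambda\Pb[S_t\ge t]>0$. If $x_{k-1}$ is zero or an atom of $\nu$, then $S_t$ takes the value $n_k+x_{k-1}=t-1+x_k$ with positive probability, and so $x_k$ is an atom of $\nu$. Induction up to $k=b$ gives $\Pb[S_t=t]>0$.
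\end{proof}

\subsection{Proof of Proposition~\ref{prop-unique}}

We fix $t\ge1$ and vary $\lambda$.

\medskip
\noindent\textbf{Step 1: a stable solution below $u$}. For $\lambda<\lambda_0$ we have $\cT_\lambda u=(\lambda/\lambda_0)u\le u$. Let $v_\lambda=\lim_k\cT_\lambda^ku$. This is a solution at $\lambda$, it lies below $u$, and it is nondecreasing in $\lambda$. For $\lambda$ close to $\lambda_0$, Lemma~\ref{lem-flow} gives $\cB_\lambda(v_\lambda)\ge\cB_\lambda(u)>0$, so $v_\lambda\neq0$.

A monotone function is differentiable almost everywhere. So we can choose $\lambda_1<\lambda_0$ such that $v=v_{\lambda_1}$ is nonzero and $\lambda\mapsto v_\lambda(1)$ has a finite derivative at $\lambda_1$. Put $w_1=v(1)=\lambda_1\Pb[S_v\ge t]>0$ and $X=S_v-(t-1)$. The derivative of $\cT_{\lambda_1}$ at $v$ is then $Kh(x)=\lambda_1\E h(x-X)$.

For $\epsilon>0$ and any $r$, monotonicity and the chain rule give
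\[
v_{\lambda_1+\epsilon}(1)\ge\cT_{\lambda_1+\epsilon}^rv(1)=v(1)+\frac{\epsilon}{\lambda_1}\sum_{j<r}K^jv(1)+o(\epsilon).
\]
Hence $\sum_jK^jv(1)<\infty$. Since $v\ge w_1$ on $(0,1]$, we conclude that
\begin{equation}\label{eq-stable}
P_j:=K^j\one(1)=\lambda_1^j\,\Pb\big[X_1+\dots+X_i\in[0,1)\text{ for all }i\le j\big]\longrightarrow0,
\end{equation}
where the $X_i$ are independent copies of $X$.

\medskip
\noindent\textbf{Step 2: removing $\lambda$}. For a finite measure $\eta$ on $(0,1]$, let $\Gamma(\eta)$ be the measure $B\mapsto e^{*\eta}(t-1+B)$ on $(0,1)$. A measure $\nu$ with $\nu(\{1\})=w>0$ gives a solution at $\lambda$ if and only if
\begin{equation}\label{eq-nu}
\nu=w\delta_1+\lambda e^{-|\nu|}\Gamma(\nu),\qquad w=\lambda e^{-|\nu|}e^{*\nu}([t,\infty)).
\end{equation}
Put $\tilde\nu(\mathrm dx)=w^{-x}\nu(\mathrm dx)$ and $\zeta=\lambda e^{-|\nu|}w^{t-1}$. Since $e^{*\nu}(\mathrm dy)=w^ye^{*\tilde\nu}(\mathrm dy)$, the system \eqref{eq-nu} is equivalent to
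\begin{equation}\label{eq-tilt}
\tilde\nu=\delta_1+\zeta\,\Gamma(\tilde\nu),\qquad \zeta\int_{[t,\infty)}w^{y-t}e^{*\tilde\nu}(\mathrm dy)=1.
\end{equation}

From now on, let $\nu$, $\tilde\nu$ and $\zeta_1$ be the quantities attached to $v$. For $0\le\zeta\le\zeta_1$, iterate $\eta\mapsto\delta_1+\zeta\Gamma(\eta)$ from $\delta_1$. The iterates increase and stay below $\tilde\nu$. They converge to a measure $\eta_\zeta\le\tilde\nu$ that solves the first equation of \eqref{eq-tilt}.

Each iterate is a power series in $\zeta$ whose coefficients are nonnegative measures carried by $\{j-kt:k\ge0\}$. These coefficients increase along the iteration, so $\eta_\zeta$ is such a series too. In particular, $\zeta\mapsto\eta_\zeta$ is increasing and continuous in total variation on $[0,\zeta_1]$.

We claim that $\eta_{\zeta_1}=\tilde\nu$. Let $\nu'=w_1^x\eta_{\zeta_1}$ and $\Delta=\nu-\nu'\ge0$. Then $\nu'=w_1\delta_1+\lambda_1e^{-|\nu|}\Gamma(\nu')$, and $e^{*\nu}-e^{*\nu'}\le\Delta*e^{*\nu}$. Consequently,
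\[
\Delta\le\lambda_1\big(\Delta*\operatorname{Law}(X)\big)\big|_{(0,1)},\qquad \Delta\le\nu|_{(0,1)}=\lambda_1\operatorname{Law}(X)\big|_{(0,1)}.
\]
Applying the first inequality $j-1$ times and then the second gives $|\Delta|\le P_j$. By \eqref{eq-stable}, $\Delta=0$.

\medskip
\noindent\textbf{Step 3: a curve of solutions}. For $0\le\zeta\le\zeta_1$ and $w\ge w_1$, put
\[
\Theta(\zeta,w)=\zeta\int_{[t,\infty)}w^{y-t}e^{*\eta_\zeta}(\mathrm dy).
\]
This function is finite and continuous. It is strictly increasing in $\zeta$, and strictly increasing in $w$ when $\zeta>0$. Also $\Theta(0,w)=0$ and $\Theta(\zeta_1,w_1)=1$. So for each $w\ge w_1$ there is a unique $\zeta(w)\in(0,\zeta_1]$ with $\Theta(\zeta(w),w)=1$. It depends continuously on $w$, and $\zeta(w)<\zeta_1$ for $w>w_1$.

Define
\[
\nu_w=w^x\eta_{\zeta(w)},\qquad \lambda(w)=\zeta(w)e^{|\nu_w|}w^{1-t}.
\]
By Step 2, the profile $u^w$ of $\nu_w$ is a solution at $\lambda(w)$. We have $u^{w_1}=v$ and $\lambda(w_1)=\lambda_1$. The function $\lambda(w)$ is continuous, and $w\mapsto u^w$ is continuous in the supremum norm. Finally, $w\le u^w\le\lambda(w)$, so $\lambda(w)\to\infty$ as $w\to\infty$.

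\medskip
\noindent\textbf{Step 4: $\lambda(w)$ is strictly increasing}. By continuity and the limit at infinity, it suffices to show that $\lambda(\cdot)$ is injective near each $w>w_1$. Suppose $w'\le w''$ are close to $w$ and $\lambda(w')=\lambda(w'')=\lambda'$.

For $\sigma\in[0,1]$, let $\nu^{(\sigma)}=(1-\sigma)\nu_{w'}+\sigma\nu_{w''}$, and let $X^{(\sigma)}$ be its Poisson sum minus $t-1$. Put $h=|u^{w''}-u^{w'}|$. Both profiles are fixed by $\cT_{\lambda'}$, so \eqref{eq-deriv} gives
\[
h(x)\le\int_0^1\lambda'\,\E h\big(x-X^{(\sigma)}\big)\dd\sigma.
\]
Let $\theta=w''/w_1$. Since $\nu^{(\sigma)}\le(w'')^x\eta_{\zeta_1}=\theta^x\nu$, we have
\[
\lambda'\,\Pb\big[X^{(\sigma)}\in\mathrm dy\big]\le\frac{\lambda'e^{-|\nu^{(\sigma)}|}(w'')^{t-1}}{\zeta_1}\;\theta^y\,\lambda_1\Pb[X\in\mathrm dy].
\]
As $w',w''\to w$, the fraction tends to $\zeta(w)/\zeta_1<1$, uniformly in $\sigma$. So for $w',w''$ close enough to $w$, the bounded function $f(x)=\theta^{-x}h(x)$ satisfies $f\le Kf$. Therefore $f(1)\le\|f\|_\infty P_j$ for all $j$. By \eqref{eq-stable}, $w''-w'=\theta f(1)=0$.

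\medskip
\noindent\textbf{Step 5: sliding}. Let $w_0>w_1$ be the point with $\lambda(w_0)=\lambda_0$. The set $\{w\in[w_1,w_0]:u^w\le u\}$ is closed and contains $w_1$. Let $w$ be its maximum, and suppose $w<w_0$. Then
\[
u=\cT_{\lambda_0}u\ge\cT_{\lambda_0}u^w=\frac{\lambda_0}{\lambda(w)}u^w.
\]
The ratio exceeds $1$ and $u^w\ge w_1$, so $u-u^w$ is bounded below by a positive constant. By continuity, this contradicts the maximality of $w$. Hence $u\ge u^{w_0}$.

Next let $u'$ be any solution at $\lambda_0$. The closed set $\{w\ge w_0:u'\le u^w\}$ contains all large $w$, because $u'\le\lambda_0$. Let $w$ be its minimum. If $w>w_0$, then $u'\le(\lambda_0/\lambda(w))u^w$ with a ratio less than $1$, which contradicts minimality in the same way. Hence $u'\le u^{w_0}\le u$.

So $u=u^{w_0}$ is the largest solution. The claim about its measure follows from Step 2. \qed

\section{The critical window}\label{sec-window}

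Let $t=a/b<\varrho$ be in lowest terms, and assume $\kappa_n\asymp1$, that is, $p\asymp n^{-\alpha}$. Fix $x\in(t,\varrho)$, and call a vertex \emph{heavy} if its load is at least $x$. By Proposition~\ref{prop-AS}, whp there are at least $cn$ heavy vertices in $\cH$. The same holds for the subgraph induced on a fixed set of $n-O(1)$ vertices.

Let $\mathsf T$ be the tree obtained from a path $v_1,\dots,v_b$, the \emph{spine}, by attaching $n_k$ new leaves, the \emph{feet}, to each $v_k$. Here $n_k$ and $x_k$ are as in \eqref{eq-xk}. Let each edge at a foot give all its mass to the spine. Let the edge $v_kv_{k+1}$ give $x_k$ to $v_{k+1}$ and $1-x_k$ to $v_k$. Then every spine vertex has load $t$ and every foot has load $0$. So $\mathsf T$ has $a$ edges and $f=a-b+1$ feet, and
\begin{equation}\label{eq-balanced}
\text{any $k$ spine vertices, together with all the feet, span at most $tk$ edges.}
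\end{equation}

An \emph{embedding} is an injective graph homomorphism. An embedding $\phi$ of $\mathsf T$ in a graph $H$ is \emph{pendant} if, in the graph $H^-$ obtained by deleting the edges of $\phi(\mathsf T)$, the spine vertices are isolated and the feet are heavy. We call $\phi(v_1)$ its \emph{root}. The allocation above and a balanced allocation of $H^-$ combine into a balanced allocation of $H$. So the spine has load $t$ in $H$, and $H$ and $H^-$ have the same heavy vertices.

To count pendant embeddings in $\cH$ with root $i$, choose the rest of the spine, expose the graph off the spine, and choose the feet. Their expected number is at least $cn^{b-1+f}(\lambda/n)^a(1-\lambda/n)^{bn}\ge c'$. Their number is also bounded by a constant, since spine vertices have degree at most $a$. Hence
\begin{equation}\label{eq-root}
\Pb[i\text{ is the root of a pendant embedding in }\cH]\ge c.
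\end{equation}
Below we use \eqref{eq-agree} and \eqref{eq-light} with a small constant $\delta$. The constants $c$ do not depend on $\delta$.

\subsection{The lower bound in Theorem~\ref{thm-main}-(iii)}

For $\sigma\in\operatorname S_n$, let $\mathcal C(\sigma)$ be the set of pairs $(\psi_1(v_1),\psi_2(v_1))$, where $\psi_1$ and $\psi_2$ are embeddings of $\mathsf T$ in $G_1$ and $G_2$ with $\psi_2=\sigma\circ\psi_1$ on the feet.

We first bound $\E|\mathcal C(\pi^*)|$, taking $\pi^*=\id$. There are $O(n^{f+2b-k})$ pairs of injections that agree on the feet and whose spines share $k$ vertices. By \eqref{eq-balanced}, such a pair shares $j\le tk$ edges. It is a pair of embeddings with probability
\[
(ps^2)^j(ps)^{2(a-j)}=(\lambda/n)^ap^{a-j}\le(\lambda/n)^ap^{t(b-k)}.
\]
Thus $\E|\mathcal C(\pi^*)|\le Cn\sum_{k=0}^b\kappa_n^{b-k}=O(n)$. A posterior sample $\pi$ has the same joint law with $(G_1,G_2)$ as $\pi^*$, so $\E|\mathcal C(\pi)|=O(n)$ as well.

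Let $r_{ij}$ now be the conditional probability, given $(G_1,G_2)$, that $\pi^*(i)=j$ and $i$ is the root of a pendant embedding in $\cH$. If the feet of that embedding lie in $A$, then $(i,\pi^*(i))\in\mathcal C(\pi)$.

The set $B$ of heavy vertices outside $A$ has expected size $o(n)$, by \eqref{eq-agree}. At most $C\sum_{v\in B}\deg_\cH(v)$ roots belong to a pendant embedding with a foot in $B$. This quantity has mean $o(n)$ by Cauchy--Schwarz. So \eqref{eq-root} gives $\E\sum_{(i,j)\in\mathcal C(\pi)}r_{ij}\ge cn$. By Cauchy--Schwarz again,
\[
\E\#\{i\in A:\ell(i)=t\}\ge\E\sum_{i,j}r_{ij}^2\ge\frac{(cn)^2}{\E|\mathcal C(\pi)|}\ge c'n.
\]
By \eqref{eq-agree} and Proposition~\ref{prop-AS}, the vertices of load greater than $t$ contribute at least $(F(t+2\delta)-o(1))n$ more to $\E|A|$. Letting $\delta\downarrow0$ gives $\liminf\OPT_n\ge F(t)+c'$. \qed

\subsection{The upper bound in Theorem~\ref{thm-main}-(iii)}

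For each vertex $i$ we will define \emph{switches} of a configuration $(\pi,G_1,G_2)$, with three properties.
\begin{itemize}
\item[(a)] If a switch exists, then $i$ has load $t$ in $\cH_\pi$.
\item[(b)] There is an involution on pairs (configuration, switch) that preserves $G_1$, $G_2$ and $L_\pi$, and changes $\pi(i)$.
\item[(c)] The number $N_i$ of switches of $(\pi^*,G_1,G_2)$ satisfies $\E N_i\ge c$ and $\E N_i^2\le C$.
\end{itemize}
These properties suffice. By (b), any estimator satisfies $\E[N_i;\widehat\pi(i)\neq\pi^*(i)]\ge\frac12\E N_i$. By (a), (c) and Cauchy--Schwarz,
\[
\Pb[\ell(i)=t,\ \widehat\pi(i)\neq\pi^*(i)]\ge\frac{(\E N_i)^2}{4\E N_i^2}\ge c'.
\]
Together with \eqref{eq-light} and Proposition~\ref{prop-AS}, this gives $\limsup\OPT_n\le F(t-2\delta)-c'$. It remains to let $\delta\downarrow0$.

\medskip
\noindent\textbf{The case $t=1$}. A switch is a vertex $i'\neq i$ such that $i$ and $i'$ have the same unique neighbor $z$ in $G_1$, both edges $iz$ and $i'z$ lie in $\cH_\pi$, and $z$ is heavy in $\cH_\pi-\{i,i'\}$. Then $i$ has load $1$, which is (a). Composing $\pi$ with the transposition $(i\ i')$ leaves $\cH_\pi$ unchanged, which gives (b). Since $np=O(1)$,
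\[
\E N_i\ge cn^2(\lambda/n)^2(1-ps)^{2n}\ge c'.
\]
Also $N_i^2\le\sum_{z:\,iz\in\cE}\deg_\cH(z)^2$, which has bounded mean. This gives (c).

\medskip
\noindent\textbf{The case $t>1$}. Consider triples $(\phi,\psi_1,\psi_2)$ of embeddings of $\mathsf T$, in $\cH_\pi$, $G_1$ and $\pi^{-1}(G_2)$ respectively, such that:
\begin{itemize}
\item $\phi$ is pendant, and $\phi(v_1)=\psi_1(v_1)=i$;
\item the other $2b-1$ spine vertices of $\psi_1$ and $\psi_2$ are distinct and isolated in $\cH_\pi$;
\item $\psi_1$ and $\psi_2$ agree on the feet, and map them to heavy vertices of $\cH_\pi$ that are not feet of $\phi$.
\end{itemize}
Let $\tau$ be the permutation with cycles $(i\ \ \psi_2(v_1))$ and $(\psi_1(v_k)\ \ \psi_2(v_k)\ \ \phi(v_k))$ for $2\le k\le b$. Put $\pi'=\pi\circ\tau$. Since $\tau\psi_1=\psi_2$, we have $\psi_1(\mathsf T)\subset\cH_{\pi'}$. We call the triple a \emph{switch} if no other edge of $\cH_{\pi'}$ meets the support of $\tau$. Property (a) is clear.

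For a switch, $\cH_{\pi'}$ arises from $\cH_\pi$ by replacing the edges of $\phi(\mathsf T)$ with those of $\psi_1(\mathsf T)$. So $L_{\pi'}=L_\pi$, and $\psi_1$ is pendant in $\cH_{\pi'}$. The triple $(\psi_1,\phi,\tau^{-1}\phi)$ is a switch of $\pi'$, and its permutation is $\tau^{-1}$. This proves (b).

For (c), take $\pi^*=\id$. Given $\cH$, the pairs outside $\cH$ are independent. Each lies in $G_1$ only with probability $q$, and in $G_2$ only with probability $q$, where
\[
q=\frac{ps(1-s)}{1-ps^2}\asymp ps\asymp n^{-(1+\alpha)/2}.
\]
By \eqref{eq-root}, with probability at least $c$, the vertex $i$ is the root of a pendant embedding $\phi$, and $\cH$ has at least $cn$ heavy and $cn$ isolated vertices. There are then at least $c'n^{f+2b-1}=c'n^{a+b}$ choices of injections $(\psi_1,\psi_2)$. Each choice prescribes $2a$ distinct pairs outside $\cH$, so it gives embeddings with probability $q^{2a}\asymp n^{-(a+b)}$.

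Condition on this event for one choice. A pair $e\notin\psi_1(\mathsf T)$ meeting the support of $\tau$ belongs to $\cH_{\pi'}$ when $e\in G_1$ and $\tau(e)\in G_2$. These two events are never both forced by the conditioning. Indeed, the first is forced only for $e\in\phi(\mathsf T)$. In that case $\tau(e)$ either contains some $\psi_1(v_k)$ with $k\ge2$, or joins $\psi_2(v_1)$ to a foot of $\phi$. So $\tau(e)$ lies in neither $\cH$ nor $\psi_2(\mathsf T)$.

One of the two events is forced for $O(1)$ pairs $e$, and neither is forced for the remaining $O(n)$ pairs. The triple therefore fails to be a switch with conditional probability $O(q+nq^2)=o(1)$. Hence $\E N_i\ge c$.

For the second moment, let $\mathsf D$ consist of two copies of $\mathsf T$ glued along their feet, rooted at $v_1$ in the first copy. It has $a+b$ non-root vertices and $2a$ edges. Up to a constant factor, $N_i$ is at most the number of embeddings of $\mathsf D$ in $G_1\cup G_2$ that send the root to $i$. The graph $G_1\cup G_2$ is \ER with density of order $q$, and $n^{a+b}q^{2a}\asymp1$. Splitting pairs of embeddings according to their intersection, we get
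\[
\E N_i^2\le C\sum_{\mathsf D'}n^{-(|V(\mathsf D')|-1)+\frac{1+\alpha}2|E(\mathsf D')|},
\]
where $\mathsf D'$ runs over the subgraphs of $\mathsf D$ containing the root.

Every exponent is nonpositive. If $\mathsf D'$ has no feet, this holds because $\mathsf D'$ is a forest. Otherwise let it have $f'\ge1$ feet, and $k_h$ spine vertices and $m_h$ edges in the $h$-th copy of $\mathsf T$. Then $m_h\le k_h+f'-1$, and $\alpha m_h\le k_h$ by \eqref{eq-balanced}. Hence
\[
\tfrac{1+\alpha}2(m_1+m_2)\le k_1+k_2+f'-1=|V(\mathsf D')|-1.
\]
This proves (c), and with it Theorem~\ref{thm-main}-(iii). \qed

\subsection{Proof of Theorem~\ref{thm-main}-(iv)}

When $s=1$ we have $\cH=G_1$, and the posterior is uniform on the isomorphisms from $G_1$ to $G_2$. Given the graphs, $\pi^*(i)$ is uniform on a set of size $|\operatorname{Orb}(i)|$, where $\operatorname{Orb}(i)$ is the orbit of $i$ under $\operatorname{Aut}(G_1)$. So every isomorphism is an optimal estimator, and $n\OPT_n$ is the expected number of orbits.

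For each $\varepsilon>0$, whp all but $\varepsilon n$ vertices outside the giant component lie in trees of bounded size. These vertices form $O(1)$ orbits, so only the giant component matters.

By \cite[Theorem 1]{DLP14}, the giant component is contiguous to a model in which independent copies of $R$ are attached to the vertices of the $2$-core. The core has $(\beta(1-\lambda_*)+o(1))n$ vertices whp. By Theorem~\ref{thm-atoms}, $\beta(1-\lambda_*)=F(1)$.

Vertices of load greater than $1$ lie in the $2$-core, since each has at least two neighbors of load greater than $1$. So \eqref{eq-agree}, with $\delta\downarrow0$, shows that the expected number of core vertices outside $A$ is $o(n)$. Since $\Pb[i\in A\mid G_1,G_2]=1/|\operatorname{Orb}(i)|$, whp all but $o(n)$ core vertices are fixed by every automorphism.

The trees attached to the exceptional core vertices have $o(n)$ vertices in total, because $\E|R|<\infty$. Any other attached tree $R'$ contributes exactly $\operatorname{orb}(R')$ orbits. The law of large numbers finishes the proof. \qed

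\appendix

\section{Proof of Lemma~\ref{lem-rate}}

We first approximate $\Phi_x$ by a sum of local terms. Let $H=(V,E)$ be a finite graph. Isolated vertices do not affect $\Phi_x$, so we discard them. Orient the edges arbitrarily. For $\theta\in[0,1]^E$, let each edge $e$ give $\theta_e$ to its head and $1-\theta_e$ to its tail, and let $\partial\theta$ be the resulting load. On the cube $[0,1]^V\times[0,1]^E$ define
\[
\Lambda(f,\theta)=\sum_vf_v(\partial\theta(v)-x).
\]
Taking $f$ to be an indicator, or $\theta$ to be balanced, we see that for all $f$ and $\theta$,
\begin{equation}\label{eq-saddle}
\min_{\theta'}\Lambda(f,\theta')\le\Phi_x(H)\le\max_{f'}\Lambda(f',\theta)=\sum_v(\partial\theta(v)-x)^+.
\end{equation}

Use the Euclidean norm $\|(f,\theta)\|^2=\sum_v\deg(v)f_v^2+2\sum_e\theta_e^2$, and let $M=(-\nabla_f\Lambda,\nabla_\theta\Lambda)$ with gradients taken in this norm. The bilinear part of $\Lambda$ is $\sum_{e=(u,v)}\theta_e(f_v-f_u)$. By Cauchy--Schwarz it is at most $\|(f,0)\|\,\|(0,\theta)\|$ in absolute value. So $M$ is $1$-Lipschitz.

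Let $\Pi$ be the projection onto the cube, which acts coordinatewise. Starting from the center $z_0$, run the extragradient iteration \cite{Kor76,Nem04}:
\[
y_k=\Pi(z_k-M(z_k)),\qquad z_{k+1}=\Pi(z_k-M(y_k)).
\]
For any $z$ in the cube, the two projections and the Lipschitz bound give
\begin{align*}
2\langle M(y_k),z_{k+1}-z\rangle&\le\|z_k-z\|^2-\|z_{k+1}-z\|^2-\|z_k-z_{k+1}\|^2,\\
2\langle M(z_k),y_k-z_{k+1}\rangle&\le\|z_k-z_{k+1}\|^2-\|y_k-z_{k+1}\|^2-\|z_k-y_k\|^2,\\
2\langle M(y_k)-M(z_k),y_k-z_{k+1}\rangle&\le\|y_k-z_k\|^2+\|y_k-z_{k+1}\|^2.
\end{align*}
Adding these and summing over $k<r$ yields
\[
\sum_{k<r}\langle M(y_k),y_k-z\rangle\le\tfrac12\|z_0-z\|^2\le\tfrac12|E|.
\]
Write $z=(f,\theta)$, and let $(\bar f,\bar\theta)$ be the average of $y_0,\dots,y_{r-1}$. Since $\Lambda$ is affine in each argument, the left side equals $r(\Lambda(f,\bar\theta)-\Lambda(\bar f,\theta))$. By \eqref{eq-saddle}, the quantities $\varphi(H,v)=(\partial\bar\theta(v)-x)^+$ satisfy
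\begin{equation}\label{eq-local}
0\le\sum_v\varphi(H,v)-\Phi_x(H)\le\frac{|E|}{2r}.
\end{equation}
We set $\varphi=0$ at isolated vertices. Each update involves only adjacent coordinates, and the resulting allocation does not depend on the chosen orientation. So $\varphi(H,v)$ is a function of the rooted ball of radius $2r+2$ around $v$, and $0\le\varphi(H,v)\le\deg(v)$.

Let $\varphi_r$ be the mean of $\varphi$ at the root of a Galton--Watson tree with $\Poi(\lambda)$ offspring. Apply \eqref{eq-local} to $\cH$ and let $n\to\infty$ with $r$ fixed. This gives $|\varphi_r-\Psi(x)|\le\lambda/(4r)$.

By the usual breadth-first coupling, the ball of radius $2r+2$ around a vertex of $\cH$ agrees with that of the tree except with probability $O(\lambda^{4r}/n)$. Take $r=\lfloor\log n/(8\log\lambda)\rfloor$. By Cauchy--Schwarz, $|\E\varphi(\cH,1)-\varphi_r|=O(n^{-1/4})$. A second use of \eqref{eq-local} gives
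\[
|\E\Phi_x(\cH)/n-\Psi(x)|\le\frac{\lambda}{2r}+O(n^{-1/4})=O(1/\log n),
\]
uniformly in $x$. Finally, changing one edge changes $\Phi_x$ by at most $1$. The Efron--Stein inequality then gives $\operatorname{Var}\Phi_x(\cH)\le\lambda n/2$, and the lemma follows. \qed

\end{document}
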